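\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\title[Eigenvalues of the complex Laplacian]{Eigenvalues of the complex Laplacian under Riemannian curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,J,g)$ be a compact Hermitian manifold and let $\square=-\Lambda dd^c$ be its complex Laplacian. G.~Khan conjectured that the non-zero eigenvalues of $\square$ have a lower bound depending only on the Riemannian geometry of $g$, in analogy with the Li--Yau estimate. We prove the conjecture for complex surfaces. The bound depends only on the diameter and on a bound for the sectional curvature or, alternatively, only on the diameter, the volume and a two-sided bound for the Ricci curvature. The second statement fails in every complex dimension $n\geq3$: we construct non-collapsing Hermitian metrics on a fixed projective manifold, with $0\leq\Ric\leq4g$ and bounded diameter, for which a positive eigenvalue of $\square$ tends to zero. For $n\geq5$ we also give counterexamples that are Einstein with $\Ric=g$.
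\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J,g)$ be a compact connected Hermitian manifold of complex dimension $n\geq 2$, with fundamental form $\omega$ and Lee form $\theta$. The \emph{complex Laplacian} acts on functions by
$$
\square f:=-\Lambda\,dd^cf=\Delta f+\langle\theta,df\rangle ,
$$
where $\Delta=d^*d$. If $g$ is balanced, then $\square=\Delta$, and by Li and Yau \cite{LY} the first positive eigenvalue is bounded below in terms of the dimension, the diameter and a lower bound for the Ricci curvature. In general $\square$ is not self-adjoint and depends on $J$, through the drift $\theta$.

In \cite{Kh} Khan obtained a lower bound for the eigenvalues of $\square$ which involves, besides the data of Li and Yau, the difference between the Chern and the Riemannian curvature tensors. He conjectured \cite[Conjecture 5]{Kh} that there is a bound depending only on the Riemannian geometry. The conjecture does not list the admissible invariants. It is introduced as an estimate involving only the Riemannian curvature tensor, which would mirror the Li--Yau estimate. This leads to two precise questions. Here and below, $\sec$ and $\Ric$ refer to the Levi-Civita connection.
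\smallskip

\noindent
{\bf Question I} {\em Are the non-zero eigenvalues of $\square$ bounded away from zero in terms of $n$, the diameter and a bound for $|\sec|$?}
\smallskip

\noindent
{\bf Question II} {\em Are they bounded away from zero in terms of $n$, the diameter, the volume and a bound for $|\Ric|$?}
\smallskip

A positive answer to either question gives, for a fixed metric $g$, a bound that is uniform over all the $g$-orthogonal complex structures. Khan proved such uniform bounds for globally conformally flat metrics, and among complex structures for which $g$ is $k$-Gauduchon with $k>n/2$. The more recent eigenvalue estimates in \cite{Ya,LV} assume positivity of a Hermitian curvature, so their hypotheses involve $J$.

In this paper we answer Question II in all dimensions, and Question I for surfaces. First we prove the following, see Proposition \ref{prop:sec} and Theorem \ref{thm:ricci}.
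\vskip.2truecm
\noindent
{\bf Theorem 1} {\em Let $(M,J,g)$ be a compact connected Hermitian surface with $\diam\leq D$. Assume that either
\begin{itemize}
\item[(i)] $|\sec|\leq K$, or
\item[(ii)] $|\Ric|\leq K$ and $\vol(M)\geq v>0$.
\end{itemize}
Then there is a constant $C$, depending only on $K,D$ in case {\rm(i)} and only on $K,D,v$ in case {\rm(ii)}, such that
$$
\osc f\leq C\sup|\square f|
$$
for every smooth real function $f$. Every non-zero eigenvalue $\lambda\in\C$ of $\square$ satisfies $|\lambda|\geq1/C$.}
\vskip.2truecm

In case (i) we show that the Lee form is bounded. In case (ii) the curvature may concentrate, and we only control the Lee form at the scale of the curvature. We then use that, on a surface, $\square u=0$ means that $dd^cu$ is anti-self-dual. This condition is conformally invariant, and it forces the blow-up limits of almost solutions to be pluriharmonic. Hartogs' theorem then shows that these limits are constant.

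Next we show that case (ii) is special to surfaces, see Example \ref{ex:projective} and Example \ref{ex:einstein}.
\vskip.2truecm
\noindent
{\bf Theorem 2} {\em For every $n\geq3$ there is a projective manifold of dimension $n$ with Hermitian metrics $g_t$, $t\in[\frac12,1)$, such that $0\leq\Ric(g_t)\leq4g_t$, the diameters are bounded above, the volumes are bounded away from zero, and $\square$ has an eigenvalue $\lambda_t$ with
$$
0<\lambda_t\leq\frac{4}{\log\frac{1+t}{1-t}-2t}\,.
$$
In particular, $\lambda_t\to0$ as $t\to1$.}
\vskip.2truecm
\noindent
{\bf Theorem 3} {\em For every $n\geq5$ there is a sequence of compact Hermitian manifolds of dimension $n$, with $\Ric=g$, on which $\square$ has positive eigenvalues tending to zero.}
\vskip.2truecm

Hence Question II has a positive answer exactly for $n=2$. Moreover, neither the Li--Yau estimate nor the Lichnerowicz estimate extends to the complex Laplacian.

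The Riemannian metrics in our examples come from known constructions. They are given by the ansatz of Calabi \cite{Ca} and Koiso--Sakane \cite{KS}, and by its Sasaki--Einstein version \cite{GMSW,CLPV}. We equip them with the complex structure that is reversed along the fibres, for which the measure that makes $\square$ symmetric concentrates on two disjoint submanifolds.

Their sectional curvature is unbounded, and we do not settle Question I for $n\geq3$. Nor do we decide whether, for surfaces, the diameter and a lower bound for the Ricci curvature are enough.

\section{Preliminaries}\label{sec:prelim}

In this section we fix the notation and state the known results that we need. We put $d^c=i(\bar\partial-\partial)$ and $\Lambda\omega=n$, and we define $\theta$ by $d\omega^{n-1}=\theta\wedge\omega^{n-1}$. For the identity $\square=\Delta+\langle\theta,d\,\cdot\,\rangle$ see \cite{Ga84}. Our operator is twice the one in \cite{Kh}.

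By Gauduchon's theorem \cite{Ga77}, there is a smooth function $\phi>0$ with $dd^c(\phi\,\omega^{n-1})=0$. Equivalently, $\int_M\phi\,\square f\,dV=0$ for every $f$. This reduces the last assertion of Theorem 1 to the first one.

\begin{lemma}\label{lemma:eigen}
If $\osc f\leq C\sup|\square f|$ for all smooth real $f$, then $|\lambda|\geq1/C$ for every non-zero eigenvalue $\lambda$ of $\square$.
\end{lemma}
\begin{proof}
Let $\square f=\lambda f$, with $f\neq0$ complex valued. Applying the hypothesis to the functions $\operatorname{Re}(e^{ia}f)$, $a\in\R$, we get $|f(x)-f(y)|\leq C|\lambda|\sup|f|$ for all $x,y$. Since $\lambda\neq0$, we have $\int_M\phi f\,dV=0$. Averaging in $y$ against $\phi\,dV$ gives $\sup|f|\leq C|\lambda|\sup|f|$.
\end{proof}

We will use the following Liouville theorem of Salamon and Viaclovsky \cite{SV}. The case of $\R^4$ goes back to Wood \cite{Wo}.

\begin{theorem}\label{thm:SV}
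A $C^1$ orthogonal complex structure on $\R^4$ is constant. A $C^1$ orthogonal complex structure on $\R^4\setminus\{0\}$ is either constant or the pull-back of a constant one by the inversion $y\mapsto y/|y|^2$.
\end{theorem}

\begin{lemma}\label{lemma:cone}
Let $J$ be a $C^1$ orthogonal complex structure on $\R^4\setminus\{0\}$ and let $h$ be $J$-pluriharmonic. If $h>0$, or if $|h(y)|\leq\max(1,|y|^{1/2})$, then $h$ is constant.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:SV} there is a biholomorphism $z$ onto $\C^2\setminus\{0\}$ with $|z|=|y|$ or $|z|=|y|^{-1}$. This domain is simply connected, so $h$ is the real part of a holomorphic function, which extends to $\C^2$ by Hartogs' theorem. Thus $h$ extends to a harmonic function on $\C^2$. It is either non-negative or $O(|z|^{1/2})$ at infinity, hence constant.
\end{proof}

We say that a metric $g$ on a $4$-manifold is \emph{$Q$-bounded at scale $s$ around $x$} if there is a local diffeomorphism $\varphi$, defined on the unit ball $\mathbb B_1\subset\R^4$ and with $\varphi(0)=x$, such that the components of $\hat g=s^{-2}\varphi^*g$ satisfy
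$$
\tfrac12\delta_{jk}\leq\hat g_{jk}\leq2\delta_{jk},\qquad\|\hat g_{jk}\|_{W^{2,8}(\mathbb B_1)}\leq Q .
$$
Recall that $W^{2,8}\subset C^{1,1/2}$. If $M$ is complete and $|\sec|\leq K$, with $K>0$, then $g$ is $Q$-bounded at scale $cK^{-1/2}$ around every point, with absolute constants $c,Q$. One takes harmonic coordinates for the pull-back of $g$ by the exponential map, see \cite{JK,An90}.

Let $\mathcal M(D,v)$ be the class of compact connected Riemannian $4$-manifolds with $|\Ric|\leq3$, $\diam\leq D$ and $\vol\geq v$. By volume comparison, balls of radius $s\leq2$ have volume between $C^{-1}s^4$ and $Cs^4$. The following facts hold, with constants depending only on $D$ and $v$.
\begin{itemize}
\item[(R1)] One has $\int_M|\Rm|^2dV\leq C_0$, by Cheeger and Naber \cite{CN}.
\item[(R2)] There are $\varepsilon_0,c,Q>0$ with the following property. If $s\leq1$ and $\int_{B_s(x)}|\Rm|^2dV\leq\varepsilon_0$, then $g$ is $Q$-bounded at scale $cs$ around $x$, and $\varphi$ can be taken to be the inverse of a harmonic chart \cite{An90}.
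\item[(R3)] Let $X$ be a pointed Gromov--Hausdorff limit of $(M_i,s_i^{-2}g_i)$, with $(M_i,g_i)\in\mathcal M(D,v)$ and $s_i\leq1$. Then $X$ is a connected orbifold with isolated singularities, so the complement of a finite subset of $X$ is connected. Every tangent cone of $X$, at a point or (if $X$ is non-compact) at infinity, has the form $\R^4/\Gamma$, where $\Gamma\subset O(4)$ is finite and acts freely on $S^3$. See \cite{An90,BKN,CC,CN}.
\end{itemize}

\section{The complex Laplacian on compact Hermitian surfaces}\label{sec:surfaces}

In this section we prove Theorem 1. We first show that, in real dimension $4$, the metric controls the complex structure at its own scale.

\begin{lemma}\label{lemma:torsion}
Let $(M,J,g)$ be a Hermitian surface and suppose that $g$ is $Q$-bounded at scale $s$ around $x$. Then $\|\varphi^*J\|_{W^{2,8}(\mathbb B_{3/4})}\leq C(Q)$. In particular, $|\theta|\leq C(Q)/s$ on $\varphi(\mathbb B_{3/4})$.
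\end{lemma}
\begin{proof}
We work on $\mathbb B_1$ with the metric $\hat g$ and its Levi-Civita connection. The integrability of $J$ is equivalent to $\nabla_YJ=-J\nabla_{JY}J$ for all $Y$. Differentiate this identity and take the trace over an orthonormal frame $e_j$. Since $\sum e_j\otimes Je_j$ is skew, the second derivatives on the right-hand side combine into a curvature term. Hence
\begin{equation}\label{eq:J}
|\nabla^*\nabla J|\leq C\big(|\nabla J|^2+|\Rm|\big).
\end{equation}
By interior $L^p$ estimates, a bound for $|\nabla J|$ on a ball gives a $W^{2,8}$ bound for $J$ on a smaller ball. It is therefore enough to bound $(\frac78-|y|)\,|\nabla J|(y)$ on $\mathbb B_{7/8}$.

Suppose that the maximum of this function tends to infinity along a sequence $(\hat g_i,J_i)$. Let $y_i$ be a maximum point and put $a_i=|\nabla J_i|(y_i)$. On the Euclidean ball with centre $y_i$ and radius $\frac12(\frac78-|y_i|)$ we have $|\nabla J_i|\leq2a_i$. Dilate coordinates and lengths by $a_i$. The dilated balls exhaust $\R^4$, and a subsequence of the metrics converges in $W^{2,8}_{loc}$ to a metric with constant coefficients. By \eqref{eq:J}, a subsequence of the $J_i$ converges in $C^1_{loc}$ to an orthogonal complex structure on $\R^4$ with $|\nabla J|(0)=1$. This contradicts Theorem \ref{thm:SV}.
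\end{proof}

Thus $s^2\square$, written in the coordinates $\varphi$, is uniformly elliptic with uniformly H\"older coefficients on $\mathbb B_{3/4}$. The interior estimates and the Harnack inequality hold there with constants depending only on $Q$. This already gives case (i).

\begin{prop}\label{prop:sec}
On a compact connected Hermitian surface with $|\sec|\leq K$ and $\diam\leq D$ one has $\osc f\leq C(K,D)\sup|\square f|$.
\end{prop}
\begin{proof}
We may assume $K>0$. Put $s=cK^{-1/2}$ and $w=f-\min f\geq0$. By lifting geodesics, we see that $\varphi(\mathbb B_{1/2})$ contains $B_{s/4}(x)$. The Harnack inequality for $w\circ\varphi$ then gives
$$
w(y)\leq C\big(w(x)+s^2\sup|\square f|\big)\qquad\text{if }d(x,y)<s/4 .
$$
We iterate this along a minimizing geodesic starting at a minimum point of $f$. At most $4D/s+1$ steps are needed to reach any point.
\end{proof}

We turn to case (ii). After rescaling we may assume that $(M,g)\in\mathcal M(D,v)$. Define the \emph{curvature scale}
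$$
r(x):=\sup\Big\{s\leq1\ :\ \int_{B_s(x)}|\Rm|^2dV\leq\varepsilon_0\Big\}.
$$
This function is positive and $1$-Lipschitz. By (R2), Lemma \ref{lemma:torsion} applies at scale $c\,r(x)$ around every point $x$.

\begin{lemma}\label{lemma:holder}
Let $0<\varepsilon<1$. If $|df|\leq r^{\varepsilon-1}$ on $M$, then $|f(x)-f(y)|\leq C(\varepsilon,D,v)\,d(x,y)^\varepsilon$ for all $x,y\in M$.
\end{lemma}
\begin{proof}
Let $t\leq\frac12$. If $r(x)\leq t$, then $\int_{B_{2t}(x)}|\Rm|^2dV>\varepsilon_0$. By (R1), a maximal $4t$-separated subset of $\{r\leq t\}$ has at most $C_0/\varepsilon_0$ points. Hence $\vol\{r\leq t\}\leq Ct^4$. Summing over dyadic values of $t$, we obtain
$$
\int_{B_s(x)}r^{\varepsilon-1}dV\leq Cs^{3+\varepsilon}\qquad\text{for }s\leq1 .
$$
By Buser's $L^1$ Poincar\'e inequality \cite{Bu}, the mean oscillation of $f$ on each ball of radius $s\leq1$ is at most $Cs^\varepsilon$. Comparing the averages of $f$ on dyadic balls gives the claim for $d(x,y)\leq\frac12$. The general case follows because $\diam\leq D$.
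\end{proof}

We now describe the spaces on which the blow-up argument takes place. Let $(M_i,J_i,g_i)$ be Hermitian surfaces with $(M_i,g_i)\in\mathcal M(D,v)$, let $x_i\in M_i$, and put $s_i=r_i(x_i)$. After passing to a subsequence,
\begin{itemize}
\item $(M_i,s_i^{-2}g_i,x_i)$ converges to a pointed space $(X,d,o)$;
\item $r_i/s_i$ converges locally uniformly to a $1$-Lipschitz function $r_X$, with $r_X(o)=1$;
\item the scale invariant measures $|\Rm_i|^2dV_i$ converge weakly to a finite measure $\mu$.
\end{itemize}
By the definition of the curvature scale,
\begin{equation}\label{eq:mu}
\mu\big(\overline{B}_s(y)\big)<\varepsilon_0\quad\text{and}\quad s<\liminf s_i^{-1}\qquad\Longrightarrow\qquad r_X(y)\geq s .
\end{equation}
So $\mu$ has an atom of mass at least $\varepsilon_0$ at each point of $\Sigma:=\{r_X=0\}$. Hence $\Sigma$ is finite, and $X^\circ:=X\setminus\Sigma$ is connected by (R3).

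By (R2), Lemma \ref{lemma:torsion} and Cheeger--Gromov compactness, a further subsequence of $(s_i^{-2}g_i,J_i)$ converges on $X^\circ$ in $C^{1,\alpha}_{loc}$, for $\alpha<\frac12$. The limit $(g,J)$ satisfies the same local bounds at scale $c\,r_X$. Since $J$ is of class $C^{1,\alpha}$ and has vanishing Nijenhuis tensor, $X^\circ$ is a complex surface \cite{NW}. We call $X$ a \emph{limit space}.

An \emph{end} of $X^\circ$ is a small punctured ball around a point $p\in\Sigma$ or, if $X$ is non-compact, the complement of a large ball around $o$. In the first case we put $\rho=d(p,\cdot)$, and in the second $\rho=d(o,\cdot)$. Note that $s_i\to0$ if $X$ is non-compact. Since $\mu$ is finite, \eqref{eq:mu} and the Lipschitz property give
\begin{equation}\label{eq:end}
\rho/2\leq r_X\leq2\rho
\end{equation}
sufficiently far out on each end. So the same compactness applies to rescalings of the ends, and by (R3) we obtain:
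\begin{itemize}
\item[(E)] Let $R_j\to0$ for an end at a point of $\Sigma$, or $R_j\to\infty$ for the end at infinity. Then a subsequence of $(R_j^{-2}g,J)$ converges in $C^{1,\alpha}$, on compact sets, to a flat cone $(\R^4\setminus\{0\})/\Gamma$ with an orthogonal complex structure. Under this convergence $\rho/R_j$ tends to $|y|$.
\end{itemize}

The next lemma is where anti-self-duality is used.

\begin{lemma}\label{lemma:asd}
There is an absolute constant $\varepsilon\in(0,\frac12)$ with the following property. If $X$ is a limit space and $u\in W^{2,8}_{loc}(X^\circ)$ satisfies $\square u=0$ and $|du|\leq r_X^{\varepsilon-1}$, then $u$ is pluriharmonic.
\end{lemma}
\begin{proof}
Put $\beta=d^cu$ and $\gamma=d\beta$. Then $\gamma$ is a real primitive $(1,1)$-form. So it is anti-self-dual, and $\gamma\wedge\gamma=-|\gamma|^2dV$. By Stokes' theorem,
\begin{equation}\label{eq:stokes}
\int\chi\,|\gamma|^2dV=\int d\chi\wedge\beta\wedge\gamma
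\end{equation}
for every Lipschitz function $\chi$ with compact support in $X^\circ$.

By \eqref{eq:end} and the interior estimates, on a shell $\{R\leq\rho\leq2R\}$ far out on an end we have
\begin{equation}\label{eq:shell}
\|\beta\|_{L^2}\leq CR^{1+\varepsilon},\qquad\|\gamma\|_{L^2}\leq CR^{\varepsilon}.
\end{equation}
Thus $\gamma$ is square integrable near $\Sigma$, and cutting off at distance $R$ from $\Sigma$ contributes $O(R^{2\varepsilon})$ to the right-hand side of \eqref{eq:stokes}. It follows that \eqref{eq:stokes} holds whenever $\chi$ has compact support in $X$ and is locally constant near $\Sigma$. If $X$ is compact, we take $\chi=1$ and get $\gamma=0$.

Suppose that $X$ is non-compact, and put $E(R)=\int_{B_R(o)}|\gamma|^2dV$. By \eqref{eq:shell}, $E(R)=O(R^{2\varepsilon})$ as $R\to\infty$. By (E), for every large $R$ there is an open set $A_R$ with
$$
\{R\leq\rho\leq2R\}\subset A_R\subset\{R/4<\rho<4R\}
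$$
which is $2$-bi-Lipschitz diffeomorphic to a flat annulus $\{R/2<|y|<3R\}/\Gamma$.

On the annulus $\{\frac12<|y|<3\}\subset\R^4$ the operator $d$ has closed range in $L^2$. So every exact $L^2$ form has a primitive whose norm is bounded by an absolute constant times the norm of the form. Averaging over $\Gamma$ and rescaling, we find $\beta'$ on $A_R$ with
$$
d\beta'=\gamma,\qquad\|\beta'\|_{L^2(A_R)}\leq C'R\,\|\gamma\|_{L^2(A_R)},
$$
where $C'$ is absolute.

Take $\chi=\min\big(1,(2-\rho/R)_+\big)$. The form $\beta-\beta'$ is closed on $A_R$, and $d\chi\wedge\gamma=-d(d\chi\wedge\beta)$, where $d\chi\wedge\beta$ has compact support in $A_R$. Hence we may replace $\beta$ by $\beta'$ in \eqref{eq:stokes}. This gives
$$
E(R/4)\leq\int\chi|\gamma|^2dV\leq C_1\int_{A_R}|\gamma|^2dV\leq C_1\big(E(4R)-E(R/4)\big),
$$
with an absolute constant $C_1$. Therefore $E(16R)\geq(1+C_1^{-1})E(R)$ for all large $R$.

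Fix $\varepsilon\in(0,\frac12)$ with $16^{2\varepsilon}<1+C_1^{-1}$. Then the bound $E(R)=O(R^{2\varepsilon})$ forces $E\equiv0$.
\end{proof}

From now on $\varepsilon$ is the constant of Lemma \ref{lemma:asd}.

\begin{lemma}\label{lemma:liouville}
Let $X$ be a limit space and let $u\colon X\to\R$ be $\varepsilon$-H\"older on $X$ and pluriharmonic on $X^\circ$. Then $u$ is constant.
\end{lemma}
\begin{proof}
Suppose that $u$ is not constant. We first show that $u$ has no local maximum. At points of $X^\circ$ this follows from the maximum principle, since $u$ is real analytic on the connected complex surface $X^\circ$.

Assume that $p\in\Sigma$ is a local maximum. Then $w=u(p)-u$ is positive on a punctured neighbourhood of $p$. We claim that
\begin{equation}\label{eq:slow}
\sup_{R/2\leq\rho\leq R}w\ \Big/\inf_{R/2\leq\rho\leq R}w\ \longrightarrow\ 1\qquad\text{as }R\to0 .
\end{equation}
Indeed, let $R_j\to0$ and choose $y_j$ with $\rho(y_j)=R_j$. By (E), the Harnack inequality and the interior estimates, a subsequence of $w/w(y_j)$ converges in $C^1_{loc}$ to a positive pluriharmonic function on a flat cone. Its lift to $\R^4\setminus\{0\}$ is constant by Lemma \ref{lemma:cone}. This proves \eqref{eq:slow}.

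Let $m(R)$ be the minimum of $w$ on $\{\rho=R\}$. By \eqref{eq:slow}, $m(R/2)\geq2^{-\varepsilon/2}m(R)$ for all small $R$. Iterating, we contradict the H\"older bound $m(R)\leq CR^\varepsilon$. So $u$ has no local maximum and, by the same argument, no local minimum. In particular, $X$ is non-compact.

Let $O(R)>0$ be the oscillation of $u$ on $\overline B_R(o)$. By what we have just shown, it equals the oscillation of $u$ on $\{\rho=R\}$. Since $O(R)\leq CR^\varepsilon$ and $\varepsilon<\frac12$, the continuous function $R^{-1/2}O(R)$ attains its maximum over $[j,\infty)$ at some $R_j$. The functions $h_j=(u-u(o))/O(R_j)$ then satisfy
$$
|h_j|\leq\max\big(1,(\rho/R_j)^{1/2}\big),\qquad\underset{\rho=R_j}{\osc}\,h_j=1 .
$$
By (E) and the interior estimates, a subsequence converges in $C^1_{loc}$ to a pluriharmonic function $h$ on a flat cone. It satisfies $|h|\leq\max(1,|y|^{1/2})$ and has oscillation $1$ on the unit sphere. This contradicts Lemma \ref{lemma:cone}.
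\end{proof}

We can now prove case (ii), in a stronger form.

\begin{theorem}\label{thm:ricci}
Let $(M,J,g)$ be a Hermitian surface with $(M,g)\in\mathcal M(D,v)$. Then, for every smooth real function $f$ and all $x,y\in M$,
$$
|f(x)-f(y)|\leq C(D,v)\,d(x,y)^\varepsilon\sup|\square f| .
$$
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:holder}, it is enough to show that
$$
\sup\,r^{1-\varepsilon}|df|\leq C(D,v)\sup|\square f| .
$$
If this fails, there are $(M_i,J_i,g_i)$ and $f_i$ such that $\sup r_i^{1-\varepsilon}|df_i|=1$ and $\sup|\square f_i|\to0$. Let $x_i$ be a point where the first supremum is attained, let $s_i=r_i(x_i)$, and let $X$ be a corresponding limit space. Put
$$
u_i=s_i^{-\varepsilon}\big(f_i-f_i(x_i)\big).
$$
With respect to the metric $s_i^{-2}g_i$ we have
$$
|du_i|\leq(r_i/s_i)^{\varepsilon-1},\qquad|du_i|(x_i)=1,\qquad\sup|\square u_i|\to0 .
$$
The last property holds because the left-hand side is $s_i^{2-\varepsilon}\sup|\square f_i|$ and $s_i\leq1$. By Lemma \ref{lemma:holder}, the $u_i$ are uniformly $\varepsilon$-H\"older in the rescaled metrics.

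Hence a subsequence converges locally uniformly to an $\varepsilon$-H\"older function $u$ on $X$. By the interior estimates, the convergence on $X^\circ$ is in $C^1_{loc}$ and weakly in $W^{2,8}_{loc}$. Thus $\square u=0$ and $|du|\leq r_X^{\varepsilon-1}$ on $X^\circ$. Since $o\in X^\circ$, we also have $|du|(o)=1$. But $u$ is pluriharmonic by Lemma \ref{lemma:asd}, hence constant by Lemma \ref{lemma:liouville}. This is a contradiction.
\end{proof}

Proposition \ref{prop:sec}, Theorem \ref{thm:ricci} and Lemma \ref{lemma:eigen} together prove Theorem 1.

\section{Explicit constructions in higher dimension}\label{sec:examples}

In this section we prove Theorems 2 and 3. Both rest on the same local model.

Let $(g_1,\omega_1)$ and $(g_2,\omega_2)$ be round K\"ahler structures of curvature $2$, hence of area $2\pi$, on the two factors of $\PP^1\times\PP^1$. Let $\vartheta$ be a connection form with $d\vartheta=\omega_1-\omega_2$. For $0<t<1$, $b>0$ and $x\in(-t,t)$ put
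$$
p(x)=1-x^2,\qquad F(x)=b\big((1-x^2)^2-(1-t^2)^2\big),\qquad\Theta=F/p .
$$
Since $F=b(t^2-x^2)(2-x^2-t^2)$, we have
\begin{equation}\label{eq:Theta}
b(t^2-x^2)\leq\Theta\leq2bp,\qquad\Theta'(\mp t)=\pm4bt .
\end{equation}
Consider the metric
\begin{equation}\label{eq:metric}
g=(1+x)g_1+(1-x)g_2+\frac{dx^2}{\Theta}+\Theta\,\vartheta^2 .
\end{equation}
The term $dx^2/\Theta+\Theta\vartheta^2$ closes up to a smooth disc at $x=\pm t$ when $\vartheta$ has period $4\pi/|\Theta'(\pm t)|=\pi/(bt)$ on the collapsing circle.

There are two orthogonal almost complex structures $J_\pm$. Their $(1,0)$-forms are spanned by those of the base and by $dx/\Theta\pm i\vartheta$. Both are integrable, because $d\vartheta$ has type $(1,1)$. The fundamental forms are
$$
\omega_\pm=(1+x)\omega_1+(1-x)\omega_2\pm dx\wedge\vartheta ,
$$
and $d\omega_+=0$. The Ricci form of the K\"ahler structure $(g,J_+)$ is
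\begin{equation}\label{eq:ricci}
\begin{aligned}
2(\omega_1+\omega_2)-\tfrac12dd^c\log F&=2(\omega_1+\omega_2)+2b\,d(x\vartheta)\\
&=2(1+bx)\omega_1+2(1-bx)\omega_2+2b\,dx\wedge\vartheta .
\end{aligned}
\end{equation}

We use the other structure, $J_-$. For $f=f(x)$ we have $d^cf=-\Theta f'\vartheta$, so
$$
dd^cf=-(\Theta f')'\,dx\wedge\vartheta-\Theta f'(\omega_1-\omega_2).
$$
Taking the trace with respect to $\omega_-$ gives
\begin{equation}\label{eq:box}
\square f=-(\Theta f')'+\Theta f'\Big(\frac1{1+x}-\frac1{1-x}\Big)=-p\Big(\frac{\Theta f'}{p}\Big)' .
\end{equation}
The Riemannian measure is proportional to $p\,dx$ in the variable $x$, whereas \eqref{eq:box} is symmetric for the measure $dx/p$. As $t\to1$, the latter concentrates at the two ends of the interval.

\begin{lemma}\label{lemma:small}
Let $Y$ be a compact connected Riemannian manifold with a smooth function $x\colon Y\to[-t,t]$ whose level sets are the orbits of a compact group of isometries. Assume that $|dx|^2=\Theta$ and that the push-forward of $dV$ by $x$ is a constant multiple of $p\,dx$. Then the operator \eqref{eq:box} has an eigenfunction $f(x)$, smooth on $Y$, whose eigenvalue satisfies
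$$
0<\lambda\leq\frac{4bt}{\log\frac{1+t}{1-t}-2t}\,.
$$
\end{lemma}
\begin{proof}
The operator $L=-p^2\operatorname{div}(p^{-2}\nabla\,\cdot\,)$ is elliptic on $Y$, self-adjoint for the measure $p^{-2}dV$, and commutes with the group. On functions of $x$ it agrees with \eqref{eq:box}. Let $\lambda$ be its smallest positive eigenvalue on invariant functions. The function $x$ has mean zero for $p^{-2}dV$. So, by \eqref{eq:Theta},
$$
\lambda\leq\frac{\int_{-t}^t\Theta\,p^{-1}\,dx}{\int_{-t}^tx^2p^{-1}\,dx}\leq\frac{4bt}{\log\frac{1+t}{1-t}-2t}\,.\qedhere
$$
\end{proof}

\begin{ex}\label{ex:projective}
Take $b=1/t$, with $t\in[\frac12,1)$. The required period of $\vartheta$ is then $\pi$, for every $t$. The connection $2\vartheta$ has period $2\pi$ and curvature $2(\omega_1-\omega_2)$. So \eqref{eq:metric} extends to a smooth metric $g_t$ on
$$
M=\PP\big(\mathcal O\oplus\mathcal O(2,-2)\big)\longrightarrow\PP^1\times\PP^1 .
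$$
Both $J_+$ and $J_-$ extend smoothly. In the coordinate $\tau=\int_0^xdx/\Theta\in\R$, the structure $J_-$ is defined by the form $d\tau-i\vartheta$, which does not depend on $t$. Hence the manifolds $(M,J_-)$ are all biholomorphic to the projective threefold above.

By \eqref{eq:ricci}, the eigenvalues of the Ricci tensor of $g_t$ are
$$
\frac{2(1+x/t)}{1+x},\qquad\frac{2(1-x/t)}{1-x},\qquad\frac2t\,.
$$
For $|x|\leq t$ they lie in $[0,2/t]$, so $0\leq\Ric(g_t)\leq4g_t$.

By \eqref{eq:Theta}, every point is joined to the section $\{x=-t\}$ by a curve of length at most $\int_{-t}^tdx/\sqrt\Theta\leq\pi$. This section has the metric $(1-t)g_1+(1+t)g_2$, of diameter $\pi$. Therefore
$$
\diam(M,g_t)\leq3\pi,\qquad\vol(M,g_t)=4\pi^3\int_{-t}^tp\,dx\geq\frac{11}{3}\pi^3 .
$$
The group $SU(2)\times SU(2)$ acts by isometries, and its orbits are the level sets of $x$. So Lemma \ref{lemma:small} gives Theorem 2 for $n=3$.

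For $n>3$ we take the product with $\PP^{n-3}$, endowed with the Fubini--Study metric of Einstein constant $2$, and we pull back the eigenfunction.
\end{ex}

\begin{ex}\label{ex:einstein}
Now take $b=1$ and $t=k/(k+1)$, where $k$ is a positive integer. By \eqref{eq:ricci}, the local metric \eqref{eq:metric} is K\"ahler--Einstein with $\Ric=2g$. We realize it as the transverse metric of a compact $7$-manifold.

On $S^3\times S^3$ let $\alpha_1,\alpha_2$ be the Hopf connections, with period $2\pi$ and $d\alpha_j=\omega_j$. Put
$$
\vartheta=\alpha_1-\alpha_2,\qquad\sigma=\alpha_1+\alpha_2,\qquad\eta=\sigma+x\vartheta ,
$$
so that $d\eta=\omega_+$. In the coordinates $(\sigma,\vartheta)$, the Hopf torus is $\R^2/\mathcal L_0$, where $\mathcal L_0$ is generated by $2\pi(1,1)$ and $2\pi(1,-1)$. This lattice is contained in
$$
\mathcal L=\pi\Z\times\frac\pi k\Z .
$$
So $P=(S^3\times S^3)/(\mathcal L/\mathcal L_0)$ is a principal $\R^2/\mathcal L$-bundle over $\PP^1\times\PP^1$.

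The vectors $e_\pm=(\mp\pi,\pi/t)$ belong to $\mathcal L$. In its standard basis they are $(\mp1,k+1)$, so they are primitive. Let $N_k$ be the closed manifold obtained from $[-t,t]\times P$ by collapsing, at $x=\pm t$, the orbits of the circle generated by $e_\pm$. On $N_k$ consider
$$
g_N=g+\eta^2 .
$$
This metric is smooth. Indeed, $\vartheta(e_\pm)=\pi/t$ is the period required by \eqref{eq:metric}. Moreover,
$$
\eta=(\sigma\pm t\vartheta)+(x\mp t)\vartheta .
$$
The first summand vanishes on $e_\pm$, so it descends to $\{x=\pm t\}$, and the second one is smooth there.

We apply the curvature formulas for a Riemannian submersion with one-dimensional totally geodesic fibres \cite[Chapter 9]{Be}. Since $d\eta=\omega_+$ is parallel on the base, the Ricci curvature of $g_N$ is $2-\frac12$ on $\ker\eta$, it is $\frac32$ on the unit vertical vector, and there are no mixed terms. Hence $\Ric(g_N)=\frac32g_N$. Up to scale, $g_N$ is a Sasaki--Einstein metric of the type studied in \cite{GMSW,CLPV}.

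Let $S^3$ carry the round metric with Einstein constant $\frac32$, and let $\eta'$ be its unit Hopf form. The product $M_k=N_k\times S^3$ is Einstein. Following Calabi--Eckmann and Morimoto \cite{Mo}, we define an orthogonal almost complex structure on $M_k$. Its $(1,0)$-forms are spanned by those pulled back from the three copies of $\PP^1$, together with
$$
\frac{dx}{\Theta}-i\vartheta\qquad\text{and}\qquad\eta+i\eta' .
$$
It extends smoothly across $x=\pm t$. To see this, note that $TN_k$ is the orthogonal sum of three smooth subbundles: the horizontal distribution over $\PP^1\times\PP^1$, the line dual to $\eta$, and a plane field oriented by the smooth form $-dx\wedge\vartheta$. The differentials of the two displayed forms have type $(1,1)$, so the structure is integrable.

For $f=f(x)$, the form $dd^cf$ and its trace are the same as before, so \eqref{eq:box} holds on $M_k$. Lemma \ref{lemma:small} applies to $N_k$, with the group $SU(2)\times SU(2)$. For $k\geq4$ it gives an eigenvalue of $\square$ with
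$$
0<\lambda_k\leq\frac{4}{\log(2k+1)-2}\,.
$$
Multiplying the metrics by $\frac32$, we obtain Theorem 3 for $n=5$. For $n>5$ we take the product with $\PP^{n-5}$, endowed with the Fubini--Study metric of Einstein constant $1$.
\end{ex}

\begin{rem}
In both examples the first positive eigenvalue of $\Delta$ stays bounded away from zero, by \cite{LY}. In Example \ref{ex:projective} the operator $\Delta$ is the complex Laplacian of $(g_t,J_+)$. So the same Riemannian metrics carry two orthogonal complex structures, and the complex Laplacian has a uniform spectral gap for one of them but not for the other.
\end{rem}

\begin{thebibliography}{99}

\bibitem{An90} M.~T. Anderson, Convergence and rigidity of manifolds under Ricci curvature bounds, \emph{Invent. Math.} \textbf{102} (1990), 429--445.

\bibitem{BKN} S. Bando, A. Kasue, H. Nakajima, On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth, \emph{Invent. Math.} \textbf{97} (1989), 313--349.

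\bibitem{Be} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{Bu} P. Buser, A note on the isoperimetric constant, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{15} (1982), 213--230.

\bibitem{Ca} E. Calabi, Extremal K\"ahler metrics, in \emph{Seminar on Differential Geometry}, Ann. of Math. Stud. 102, Princeton, 1982, 259--290.

\bibitem{CC} J. Cheeger, T.~H. Colding, On the structure of spaces with Ricci curvature bounded below. I, \emph{J. Differential Geom.} \textbf{46} (1997), 406--480.

\bibitem{CN} J. Cheeger, A. Naber, Regularity of Einstein manifolds and the codimension 4 conjecture, \emph{Ann. of Math.} \textbf{182} (2015), 1093--1165.

\bibitem{CLPV} W. Chen, H. L\"u, C.~N. Pope, J.~F. V\'azquez-Poritz, A note on Einstein--Sasaki metrics in $D\geq7$, \emph{Classical Quantum Gravity} \textbf{22} (2005), 3421--3430.

\bibitem{Ga77} P. Gauduchon, Le th\'eor\`eme de l'excentricit\'e nulle, \emph{C. R. Acad. Sci. Paris} \textbf{285} (1977), 387--390.

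\bibitem{Ga84} P. Gauduchon, La $1$-forme de torsion d'une vari\'et\'e hermitienne compacte, \emph{Math. Ann.} \textbf{267} (1984), 495--518.

\bibitem{GMSW} J.~P. Gauntlett, D. Martelli, J. Sparks, D. Waldram, A new infinite class of Sasaki--Einstein manifolds, \emph{Adv. Theor. Math. Phys.} \textbf{8} (2004), 987--1000.

\bibitem{JK} J. Jost, H. Karcher, Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen, \emph{Manuscripta Math.} \textbf{40} (1982), 27--77.

\bibitem{Kh} G.~J.~H. Khan, Eigenvalues of the complex Laplacian on compact non-K\"ahler manifolds, \emph{Ann. Global Anal. Geom.} \textbf{53} (2018). The numbering used here is that of arXiv:1512.05044.

\bibitem{KS} N. Koiso, Y. Sakane, Non-homogeneous K\"ahler--Einstein metrics on compact complex manifolds, Lecture Notes in Math. 1201, Springer, 1986, 165--179.

\bibitem{LY} P. Li, S.-T. Yau, Estimates of eigenvalues of a compact Riemannian manifold, Proc. Sympos. Pure Math. 36, Amer. Math. Soc., 1980, 205--239.

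\bibitem{LV} \emph{Lichnerowicz estimates and Vaisman rigidity on compact Hermitian surfaces}, preprint, arXiv:2612.40467.

\bibitem{Mo} A. Morimoto, On normal almost contact structures, \emph{J. Math. Soc. Japan} \textbf{15} (1963), 420--436.

\bibitem{NW} A. Nijenhuis, W.~B. Woolf, Some integration problems in almost-complex and complex manifolds, \emph{Ann. of Math.} \textbf{77} (1963), 424--489.

\bibitem{SV} S. Salamon, J. Viaclovsky, Orthogonal complex structures on domains in $\R^4$, \emph{Math. Ann.} \textbf{343} (2009), 853--899.

\bibitem{Wo} J.~C. Wood, Harmonic morphisms and Hermitian structures on Einstein $4$-manifolds, \emph{Internat. J. Math.} \textbf{3} (1992), 415--439.

\bibitem{Ya} J. Yang, Holomorphic sectional curvature and spectral estimates on Hermitian surfaces, preprint, arXiv:2611.39400.

\end{thebibliography}

\end{document}
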